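\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{A Short Proof of the Lower Bound for Lopsided Set Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Yes}{\mathrm{Yes}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\maketitle

\begin{abstract}
P\v{a}tra\c{s}cu derived a wide range of cell-probe lower bounds from one
theorem, on the randomized communication complexity of lopsided set
disjointness. We give a short, self-contained proof of that theorem. To each
block of the universe we attach a list of elements that Bob is unlikely to
hold, and observe that:
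\begin{itemize}
\item if the protocol rarely errs, Alice's element is usually on the list;
\item if the list is long, Bob has sent many bits;
\item if the list is short, Alice has sent many bits.
\end{itemize}
The first observation follows by counting, and each of the others by one use of
the chain rule for entropy. The resulting trade-off is sharper than the
original, and its exponent tends to the optimal one as the error goes to zero.
\end{abstract}

\section{Introduction}

A query to a data structure can be viewed as a conversation. Alice knows the
query and names memory cells, while Bob knows the database and reports their
contents. Alice's bits depend on the space and Bob's on the word size, so a
useful communication lower bound must count them separately.

The central problem of this kind is \emph{lopsided set disjointness} (LSD).
The universe has $NB$ elements. Alice holds $N$ of them, Bob holds an arbitrary
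subset, and the question is whether they have an element in common.
P\v{a}tra\c{s}cu~\cite{patrascu11} reduced LSD to partial match, reachability
oracles, 2D stabbing, 4D range reporting and marked ancestor, among others.
The reductions are short. The technical weight of his paper lies in the bound
from which they all start:

\begin{theorem}[{\cite[Theorem 4 of the arXiv version]{patrascu11}}]
\label{thm:lsd}
Let $\delta>0$ be a constant. If Alice sends fewer than $\delta N\lg B$ bits in
a bounded-error protocol for LSD, then Bob must send $NB^{1-O(\delta)}$ bits.
\end{theorem}

As in the original proof, $\delta$ is small enough for the exponent to be
positive, and $B$ exceeds a constant depending on $\delta$. Some limit on
$\delta$ is unavoidable, because Alice can send her whole set in $O(N\lg B)$
bits. The condition on $B$ can be dropped at the cost of a constant factor
(\S\ref{sec:variants}).

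Earlier work falls into three groups:

\paragraph{Deterministic protocols.}
Miltersen, Nisan, Safra and Wigderson~\cite{mnsw98} settled this case by
counting the rows and columns of a rectangle of disjoint pairs. They left the
randomized case open.

\paragraph{Large universes.}
Andoni, Indyk and P\v{a}tra\c{s}cu~\cite{aip06} proved a randomized bound when
$B$ is at least polynomial in $N$, a regime in which the two inputs may be
drawn independently. The applications to reachability and range queries need
much smaller $B$.

\paragraph{The general case.}
Here one faces the difficulties of symmetric
disjointness~\cite{ks92,razborov92,bjks04}. The proof in~\cite{patrascu11} has
three stages. A direct sum argument, with auxiliary public and private coins,
yields a protocol for one block that reveals little information. Repeated
averaging then isolates a rectangle with high entropy and low error. Finally,
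this rectangle is ruled out by truncating heavy elements, applying a Chernoff
bound, and making two more entropy arguments. Natarajan Ramamoorthy and
Rao~\cite{rr15} made the middle stage into a general theorem: a protocol with
small asymmetric information cost has a large, nearly monochromatic rectangle.
This gives the cleanest earlier route that we know of, but it still passes from
a protocol to a one-block protocol to a rectangle.

\subsection{New Results}

We show that none of these stages is needed. With a suitable definition, the
deterministic argument applies directly to a protocol that makes errors, and
gives an explicit inequality:

\begin{theorem}\label{thm:main}
Suppose that a public-coin protocol solves LSD with error $\eps<\frac14$, Alice
sending at most $a$ bits and Bob at most $b$ bits. Let $\rho=1-4\eps$. Then, for
all $N$ and $B$,
\begin{equation}\label{eq:main}
b+N ~\ge~ \frac{\rho}{13}\cdot NB\cdot 2^{-(a/N+2)/\rho}.
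\end{equation}
\end{theorem}

For $a=\delta N\lg B$, the right side is $\Omega(NB^{1-\delta/\rho})$. As
$\eps\to0$, this approaches the cost of the obvious protocol for instances in
which Alice has one element in each of $N$ blocks. She cuts every block into
$B^\delta$ pieces and names the piece containing her element, and Bob describes
those pieces in $NB^{1-\delta}$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lsd} from Theorem~\ref{thm:main}]
For error $\frac18$, inequality~\eqref{eq:main} reads
\begin{equation}\label{eq:eighth}
b+N ~\ge~ \tfrac{1}{416}\cdot NB\cdot 4^{-a/N}.
\end{equation}
Any constant error below $\frac12$ is reduced to $\frac18$ by taking the
majority of $r=O(1)$ runs. So $a<\delta N\lg B$ implies
$rb+N\ge NB^{1-2r\delta}/416$, which is at least $(r+1)NB^{1-3r\delta}$ for
large $B$. For $\delta\le\frac1{3r}$, we conclude that $b\ge NB^{1-3r\delta}$.
\end{proof}

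\paragraph{Borrowed ideas.}
The outline of our argument is that of~\cite{mnsw98}, and the hard instances are
a slight simplification of those in~\cite{patrascu11}. Separating rare elements
from popular ones, and bounding the number of rare ones by counting or entropy,
goes back to Babai, Frankl and Simon~\cite{bfs86} and
Razborov~\cite{razborov92}. Conditioning on a prefix of one input and a suffix
of the other is standard in direct sum arguments~\cite{bbcr13}, and Rao and
Yehudayoff~\cite{ry20} use it for symmetric disjointness.
Claim~\ref{clm:alice} is a form of Fano's inequality for list decoding. Our
contribution is the choice of lists in \S\ref{sec:lists}, which lets these
ideas work on the original protocol, with a single average taken at the end.

\paragraph{Organization.}
The whole proof of Theorem~\ref{thm:main} is in \S\ref{sec:proof}. In
\S\ref{sec:variants}, we check that it also covers the restricted forms of LSD
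used in~\cite{patrascu11}, and small values of $B$.

\section{Proof of the Lower Bound}\label{sec:proof}

We write $\lg$ for $\log_2$ and $\HH$ for Shannon entropy. We use the chain
rule, subadditivity, and the fact that a variable with $m$ possible values has
entropy at most $\lg m$.

\subsection{The Hard Instances}

Cut the universe into $N$ blocks of size $B$. Alice gets one element per block,
so her input is a vector $x\in[B]^N$. Bob's input is $t=(t_1,\dots,t_N)$, where
each $t_i$ is a subset of $[B]$. There is a \emph{collision} in block $i$ if
$x_i\in t_i$. Let $\Yes$ be the set of inputs $(x,t)$ with no collision, and
$\No_i$ the set of inputs with a collision in block $i$ and nowhere else. These
sets all have the same size:
\[ |\Yes| ~=~ |\No_i| ~=~ B^N\cdot 2^{N(B-1)}. \]

For a fixed outcome of the coins, let $\eps_0$ be the fraction of $\Yes$ on
which the protocol errs, and $\eps_i$ the fraction of $\No_i$ on which it errs.
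Each has expectation at most $\eps$, so we can fix the coins such that
\begin{equation}\label{eq:error}
\eps_0+\frac3N\sum_{i=1}^N\eps_i ~\le~ 1-\rho.
\end{equation}
The protocol is now deterministic. Its answer may depend on the transcript and
on Alice's input. We need two standard facts:
\begin{itemize}
\item The inputs that produce a transcript $\pi$ form a rectangle
  $\calA_\pi\times\calB_\pi$.
\item At most $2^a$ transcripts can occur for a fixed $t$, and at most $2^b$
  for a fixed $x$.
\end{itemize}
From now on, $(X,T)$ is uniform in $\Yes$, and $\Pi$ is its transcript.

\subsection{The Lists}\label{sec:lists}

For intuition, suppose that a rectangle contains only disjoint pairs. List the
elements of block $i$ that appear in none of Bob's inputs, and call this list
$L_i$. Alice's elements are always listed. So her side of the rectangle has size
at most $\prod_i|L_i|$, while Bob's has size at most $2^{NB-\sum_i|L_i|}$. One
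of the two must be small, which gives the deterministic bound.

In the presence of errors, we should list the elements that Bob holds
\emph{rarely}. Since the error is measured on $\Yes$ and $\No_i$, rarity must be
judged among inputs with no collision outside block $i$. But we also want to
describe $x$ from left to right using the lists, so the $i$th list must not look
at $x_{\ge i}$. Both demands are met if we avoid $x$ in the earlier blocks and
freeze $t$ in the later ones.

Formally, for an input $(x,t)\in\Yes\cup\No_i$ with transcript $\pi$, define
\begin{align*}
\calF_i &~=~ \big\{\,u\in\calB_\pi ~:~ x_j\notin u_j \text{ for all } j<i,
   \text{ and } u_j=t_j \text{ for all } j>i\,\big\},\\
L_i &~=~ \big\{\,y\in[B] ~:~ \text{fewer than a quarter of the } u\in\calF_i
   \text{ have } y\in u_i\,\big\}.
\end{align*}
The definition has two properties:
\begin{description}
\item[(A)] The family $\calF_i$ and the list $L_i$ are determined by $\pi$,
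  $x_{<i}$ and $t_{>i}$.
\item[(B)] Fix $x$, and divide the $t$'s with $(x,t)\in\Yes\cup\No_i$ into
  \emph{classes}, according to the transcript of $(x,t)$ and the suffix
  $t_{>i}$. Then $\calF_i$ is exactly the class of $t$.
\end{description}
Property (A) is immediate. For (B), note that $x\in\calA_\pi$, so $(x,u)$ has
transcript $\pi$ if and only if $u\in\calB_\pi$. Also, $u_{>i}=t_{>i}$ already
excludes collisions after block $i$.

Evaluated at $(X,T)$, the list $L_i$ is a random variable. Let $Z_i$ be the
indicator of the event $X_i\in L_i$.

\subsection{Analyzing the Lists}

We first show that Alice's element is usually listed.

\begin{claim}\label{clm:error}
$\Pr[Z_i=0]\le\eps_0+3\eps_i$.
\end{claim}

\begin{proof}
Fix $x$ and one of its classes. The list and the protocol's answer are constant
on the class. Suppose $x_i\notin L_i$. Then at least a quarter of the class
collides with $x$, so the class gives at most three times as many inputs in
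$\Yes$ as in $\No_i$. The protocol errs on all inputs of one of the two kinds.
In either case, the number of $\Yes$ inputs in the class is at most the number
of its errors in $\Yes$, plus three times the number of its errors in $\No_i$.
Sum over all $x$ and all such classes, and divide by $|\Yes|=|\No_i|$.
\end{proof}

Next, Bob pays for long lists.

\begin{claim}\label{clm:bob}
$\sum_i\E\big[Z_i\cdot|L_i|\big]\le 13\,(b+N)$.
\end{claim}

\begin{proof}
Condition on values of $X$, $\Pi$ and $T_{>i}$. This fixes $\calF_i$, $L_i$ and
$Z_i$. By (B), $T$ is now uniform in $\{u\in\calF_i: X_i\notin u_i\}$. If
$Z_i=1$, this set is more than $\frac34$ of $\calF_i$, so each $y\in L_i$
belongs to $T_i$ with probability less than $\frac14/\frac34=\frac13$. The bit
recording whether $y\in T_i$ then has entropy at most
$\lg3-\frac23<1-\frac1{13}$. Adding over the $B$ bits of $T_i$, its entropy is at
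most $B-\frac1{13}Z_i|L_i|$, a bound that also holds when $Z_i=0$.

We have $\HH(T\mid X)=N(B-1)$ and $\HH(\Pi\mid X)\le b$. The chain rule, applied
from right to left, gives
\[
N(B-1)-b ~\le~ \HH(T\mid X,\Pi) ~=~ \sum_i\HH(T_i\mid X,\Pi,T_{>i})
 ~\le~ NB-\tfrac1{13}\sum_i\E\big[Z_i\cdot|L_i|\big]. \qedhere
\]
\end{proof}

Finally, Alice pays for short lists. Below, a term with $Z_i=0$ counts as zero;
when $Z_i=1$, the list is not empty.

\begin{claim}\label{clm:alice}
$\sum_i\E\big[Z_i\cdot\lg\frac{B}{|L_i|}\big]\le a+2N$.
\end{claim}

\begin{proof}
Condition on values of $T$, $\Pi$ and $X_{<i}$. By (A), this fixes $L_i$. Once
the bit $Z_i$ is revealed, $X_i$ has at most $|L_i|$ possible values if $Z_i=1$,
and at most $B$ otherwise. Hence
$\HH(X_i\mid T,\Pi,X_{<i})\le 1+\lg B-\E\big[Z_i\lg\frac B{|L_i|}\big]$.

We have $\HH(X\mid T)\ge\lg|\Yes|-NB=N\lg B-N$ and $\HH(\Pi\mid T)\le a$. The
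chain rule, applied from left to right, gives
\[
N\lg B-N-a ~\le~ \HH(X\mid T,\Pi)
 ~\le~ N+N\lg B-\sum_i\E\big[Z_i\cdot\lg\tfrac{B}{|L_i|}\big]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a block $I$ uniformly and independently of $(X,T)$, and let
$p=\Pr[Z_I=1]$. By Claim~\ref{clm:error} and~\eqref{eq:error}, $p\ge\rho>0$. Let
$\ell$ be distributed as $|L_I|$ conditioned on $Z_I=1$. Claim~\ref{clm:bob},
the inequality of arithmetic and geometric means, and Claim~\ref{clm:alice} give,
in this order,
\[
\frac{13\,(b+N)}{pN} ~\ge~ \E[\ell] ~\ge~ 2^{\E[\lg\ell]}
 ~\ge~ B\cdot2^{-(a/N+2)/p}.
\]
Replacing $p$ by $\rho$ can only raise the left end and lower the right end.
This proves~\eqref{eq:main}.
\end{proof}

\section{Other Forms of Set Disjointness}\label{sec:variants}

This section is not needed for Theorems~\ref{thm:lsd} and~\ref{thm:main}.

\paragraph{Structured inputs.}
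The reductions in~\cite{patrascu11} start from two special cases of LSD, whose
hardness is established there by two further lemmas. The first, Blocked-LSD, is
the problem we have just analyzed. In the second, 2-Blocked-LSD, the vector $x$
is promised to be a concatenation of $N/B$ permutations of $[B]$. It thus ranges
over a set $\calX$ of size $(B!)^{N/B}\ge(B/e)^N$.

Restrict $\Yes$ and $\No_i$ to $x\in\calX$. The proofs of
Claims~\ref{clm:error} and~\ref{clm:bob} do not change. In
Claim~\ref{clm:alice}, we now have $\HH(X\mid T)\ge\lg|\calX|-N$. So
\eqref{eq:main} holds for 2-Blocked-LSD with $a+N\lg e$ in place of $a$, which
costs a constant factor.

\paragraph{The original distribution.}
P\v{a}tra\c{s}cu also states his bound for a specific distribution. The elements
of each block are paired up, and Bob holds exactly one element of each pair.
With $\Yes$ and $\No_i$ restricted in this way, the input is uniform in $\Yes$
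with probability $\frac12$, and otherwise uniform in a random $\No_i$.

These sets all have size $B^N2^{N(B/2-1)}$, and $T_i$ is described by $B/2$
bits, one per pair. The frequencies of two paired elements in $\calF_i$ add up
to one, so at most one of them is listed. Distinct listed elements therefore
bias distinct bits, and all three claims follow as before, counting $B/2$ bits
per block of $T$ instead of $B$. Error $\eta<\frac16$ on this distribution
gives~\eqref{eq:error} with $\rho=1-6\eta$. In particular, \eqref{eq:eighth}
holds for error $\frac1{12}$, giving exponent $1-2\delta$. The analysis
in~\cite{patrascu11} gives exponent $1-1799\delta$ for error $\frac1{9999}$.

\paragraph{Small blocks.}
Assume error $\frac18$. For $B=3328$, inequality~\eqref{eq:eighth} says that
$a\le N$ forces $b\ge N$. So disjointness on a universe of size $n$ requires
$\max\{a,b\}\ge\lfloor n/3328\rfloor$, and we recover the linear bound
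of~\cite{ks92,razborov92}.

For any $B\ge2$, LSD contains disjointness on a universe of size $N$, since Alice
can pad her set with elements outside that universe. It follows that, for
$\delta\le10^{-6}$ and \emph{every} $B\ge2$, the condition $a<\delta N\lg B$
implies $b=\Omega(NB^{1-2\delta})$. Indeed, for $B\ge2^{20}$ this is immediate
from~\eqref{eq:eighth}. For smaller $B$ we have $a<N/50000$, and so
$b\ge\max\{1,\lfloor N/3328\rfloor\}=\Omega(NB)$.

\section{Conclusion}

We close with two remarks.

{\bf 1.} The proof is short largely because it can afford to waste $O(1)$ bits
per block. Conditioning on disjointness correlates the inputs by at most $N$
bits, and saying which of Alice's elements are listed takes $N$ more. With
blocks of size two, such losses would erase the bound. With large blocks they
cost a constant factor, and the symmetric case then follows from the lopsided
one.

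{\bf 2.} Combined with the reductions of~\cite{patrascu11}, which apply
unchanged, \S\ref{sec:proof} and \S\ref{sec:variants} yield the randomized
cell-probe bounds of that paper with little more effort than the deterministic
ones.

\end{document}
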